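\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}\def\cP{{\mathcal P}}\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}\def\cW{{\mathcal W}}\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}\def\cZ{{\mathcal Z}}
\def\ra{\rightarrow}\def\lra{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Global rigidity of some Fano manifolds]{Global rigidity of unimodular toric Fano manifolds and of the Segre cousin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a toric Fano manifold whose rays form a unimodular system is isomorphic to all its
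Fano deformations, small or large. This applies to every Fano moduli space of thin quiver
representations. The main step is a result on Mori contractions: in a smooth family, a limit of
standard flipping contractions is standard as soon as the dimension of the fibers does not jump.
We also prove that the four-dimensional cousin of the Segre cubic is globally rigid, which answers
a question of Manivel, and that so is the moduli space of an odd number of points on the line.
\end{abstract}

\maketitle

\section{Introduction}

Whether a complex Fano manifold $X$ has small deformations is decided by the group $H^1(X,T_X)$.
Even when this group vanishes, a family of copies of $X$ may converge to a different Fano manifold.
We say that $X$ is {\it globally rigid} if, in any smooth family of Fano manifolds over a connected
base, all the fibers are isomorphic to $X$ as soon as one of them is.

This property has mostly been studied for varieties with many symmetries. Hwang and Mok
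established it for rational homogeneous spaces of Picard number one, with the exception of
$OG(2,7)$ \cite{hm98,hm05}. In higher Picard number it holds for complete flag manifolds \cite{ww},
for many other flag manifolds but not all of them \cite{li}, and for wonderful group
compactifications \cite{fl}. Toric Fano manifolds are locally rigid by a theorem of Bien and Brion
\cite{bb}, which was extended to singular varieties in \cite{dfh,totaro}. These results concern
families whose {\it special} fiber is toric. We are interested in families whose {\it general}
fiber is toric.

A toric manifold of dimension $n$ is {\it unimodular} if any $n$ linearly independent primitive
generators of its rays form a basis of the lattice.

\medskip\noindent {\bf Theorem A.} {\it Every unimodular toric Fano manifold is globally rigid.}

\medskip
This covers the Fano moduli spaces of thin representations of acyclic quivers, and the toric Fano
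manifolds whose rays are roots of type $A$. In even dimension it includes the toric Fano manifolds
with the largest possible Picard number, which is $2n$ \cite{casagrande}.

Our starting point was a variety with no vector fields at all. Manivel \cite{manivel} studied a Fano
fourfold $X_4$ of Picard number six, closely related to the Segre cubic. He proved that it is
locally rigid and asked whether it is globally rigid. This fourfold is the blow-up of $G(2,4)$ along
five planes of the same family, and we answer the question for the whole series to which it belongs.

\medskip\noindent {\bf Theorem B.} {\it Let $d\ge 4$ and $2\le k\le 2d-1$. Blow up $G(2,d)$
successively along the $k$ copies of $G(2,d-1)$ defined by $k$ hyperplanes in linear general
position. Then every Fano deformation of the resulting Fano manifold is obtained in the same way.
For $k\le d+1$ this manifold is globally rigid. In particular, $X_4$ is globally rigid.}

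\medskip
That these blow-ups are Fano is due to Masamura \cite{masamura}. For $d=4$ and $k=6,7$, the theorem
describes all the members of his families of Fano fourfolds of Picard numbers seven and eight.

Both proofs follow Mori contractions to the limit. For Theorem B blow-downs are enough. For
Theorem A we must also deal with small contractions of any codimension, and we need the following
result, stated precisely as Theorem \ref{standard}.

\medskip\noindent {\bf Theorem C.} {\it Consider a one-parameter family of Fano--Mori contractions
of smooth varieties. Suppose that the general member contracts a $\PP^m$-bundle with normal bundle
$\cO(-1)^{\oplus s}$ along the fibers. If the special member has no fiber of dimension bigger than
$m$, then it has the same structure.}

\medskip
For $s\le 1$ this belongs to classical adjunction theory \cite{fujita,aw93}, and for small
contractions of fourfolds it follows from Kawamata's theorem \cite{kawamata}. These arguments rest on
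base point freeness statements which are not available for large $s$. We use instead the fact that
the exceptional locus has nonzero self-intersection. By Grothendieck duality, this forces the
dualizing sheaf of its base to be generated by K\"ahler forms. The deformation theory of lines shows
that this base is a local complete intersection, and the two facts together imply that it is smooth.

In section 4 we apply Theorem C to the walls for the torus action on the Cox ring of a limit, and
we deduce that this ring is regular. Theorem B is proved in section 5. In section 6 we show that
$(\PP^1)^k/\!\!/PGL_2$ is globally rigid for $k\ge 5$ odd, which gives a globally rigid Fano fourfold
of Picard number seven. We have not been able to remove the unimodularity hypothesis from Theorem A.

\section{Families}

We denote by $\Delta$ a smooth affine curve with a marked point $0$, cut out by a function $t$ whose
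differential vanishes nowhere, and we let $\Delta^*=\Delta-\{0\}$. The fiber over $0$ of a
$\Delta$-scheme $\cX$ is denoted $X_0$, and so on. A {\it degeneration} of a Fano manifold $X$ is a
smooth family of Fano manifolds $\cX\ra\Delta$ which is isomorphic to $X\times\Delta^*$ over $\Delta^*$.

\begin{lemma}\label{reduction}
Suppose that $H^1(X,T_X)=0$, and that $X_0\simeq X$ for every degeneration of $X$. Then $X$ is
globally rigid.
\end{lemma}

\begin{proof}
Locally on its base, a family of Fano manifolds is induced from a Hilbert scheme of
pluri-anticanonically embedded Fano manifolds. The copies of $X$ form an orbit of the projective
group, which is open by local rigidity. Any point of its closure lies on a curve whose general point
is in the orbit. After a finite base change and shrinking, such a curve gives a degeneration of $X$.
So the orbit is also closed.
\end{proof}

In a smooth family of Fano manifolds over a disc, we identify the cohomology rings of the fibers,
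hence also their Picard groups. Then the nef cone does not depend on the fiber \cite{wis09}, and
neither does the pseudo-effective cone \cite{dfh}.

As in \cite{dfh}, we attach to a degeneration its relative Cox ring. Extend to $\cX$ a basis of
$\Pic(X)$, and let
$$\cR=\bigoplus_{D\in\Pic(X)}H^0(\cX,D),\qquad \cY=\Spec\cR .$$
This is a normal domain, finitely generated by \cite{bchm}. Over $\Delta^*$ we get the constant
family defined by the Cox ring of $X$. The fiber $Y_0$ is integral, since $\cR/t\cR$ embeds in the
Cox ring of $X_0$. The torus $T$ with character group $\Pic(X)$ acts on $\cY$. Since $-K$ is
relatively ample, the semistable locus for the character $-K$ is a $T$-torsor over $\cX$. In
particular it is smooth over $\Delta$.

\section{Limits of standard contractions}

In this section $\cZ$ is an irreducible variety, smooth over $\Delta$ of relative dimension $n$, and
$f:\cZ\ra\cW$ is a projective $\Delta$-morphism with $f_*\cO_\cZ=\cO_\cW$. All our statements are
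local on $\cW$, which we take affine and shrink when needed. We suppose that
$$K_\cZ\simeq L^{-\kappa},\qquad L \text{ an ample line bundle},\quad \kappa\ge 1.$$
Let $\cP$ be the union of the fibers of positive dimension, and $\cF=f(\cP)$, with their reduced
structures. We say that $f$ is {\it standard of type $(m,s)$}, where $m\ge 1$, if $\cF$ is smooth over
$\Delta$, if $\cP\ra\cF$ is a $\PP^m$-bundle, and if $L$ and the normal bundle of $\cP$ restrict to
$\cO(1)$ and $\cO(-1)^{\oplus s}$ on its fibers. In this case
$$\kappa=m+1-s,\qquad \dim\cF=z+1,\quad\text{where}\quad z=n-m-s.$$
Note that $s\le m$.

\begin{theorem}\label{standard}
Suppose that $f$ is standard of type $(m,s)$ over $\Delta^*$, and that all its fibers have dimension
at most $m$. Then $f$ is standard of type $(m,s)$.
\end{theorem}

\subsection{The exceptional locus}
We start with a local form of Wi\'sniewski's theorem on the nef cone. For a projective morphism
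$g:Z\ra W$ with $Z$ smooth, let $\delta(g)=\dim Z\times_WZ-\dim Z$ be its defect of semismallness.
A standard contraction has defect $m-s=\kappa-1$.

\begin{prop}\label{defect}
Suppose that $\delta(f)\le\kappa-1$ over $\Delta^*$. Then $\delta(f_0)\le\kappa-1$, and no component
of $\cP$ is contained in $Z_0$.
\end{prop}

\begin{proof}
A projective fiber of dimension $e$ has nonzero cohomology in degree $2e$ and none above. Hence
$\delta(g)\le k$ if and only if $Rg_*\QQ[\dim Z]$ sits in perverse degrees at most $k$. Nearby cycles
are perverse exact, up to the usual shift, and commute with proper direct images (see \cite{dcm}).
Since $\cZ$ is smooth over $\Delta$, the nearby cycles of $Rf_*\QQ$ are $Rf_{0*}\QQ$. This gives the
first claim.

Let $E$ be a component of $\cP$, and $e$ the dimension of the general fiber of $E\ra f(E)$. The
Ionescu--Wi\'sniewski inequality (\cite[Theorem 1.1]{wis91}, see also \cite{aw97}) reads
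$$\dim E+e\ge\dim\cZ+\kappa-1=n+\kappa .$$
If $E$ were contained in $Z_0$ we would get $\delta(f_0)\ge\kappa$.
\end{proof}

From now on we work under the hypotheses of Theorem \ref{standard}. Let $B$ and $Q$ be the
normalizations of $\cF$ and $\cP$. By Proposition \ref{defect} all their components dominate
$\Delta$, and the morphism $Q\ra B$ is equidimensional. An equidimensional polarized morphism of
normal varieties, with general fiber $(\PP^m,\cO(1))$, is the projectivization of a vector bundle
(\cite[Proposition 4.10]{ad}, after Koll\'ar and H\"oring--Novelli \cite{hn}). Since $B$ is finite
over $\cW$, we may therefore suppose that $Q=B\times\PP^m$. We get a finite morphism
$$\nu: Q=B\times\PP^m\lra\cZ ,$$
which is a closed embedding over $\Delta^*$. Let $Q_b=\{b\}\times\PP^m$. It has degree one with
respect to $L$, so it is mapped birationally onto its image.

\subsection{Self-intersection}
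Let $\omega_B$ be the canonical sheaf of the normal affine variety $B$. Pulling back K\"ahler forms
and using the K\"unneth formula, we obtain maps
$$H^m(\cZ,\Omega^{m+z}_{\cZ/\Delta})\stackrel{\nu^*}{\lra}H^m(Q,\Omega^{m+z}_{Q/\Delta})
=H^0(B,\Omega^z_{B/\Delta})\stackrel{dt\wedge}{\lra}H^0(B,\omega_B).$$

\begin{prop}\label{gysin}
The composition of these two maps is surjective.
\end{prop}

\begin{proof}
Let $\alpha\in H^0(B,\omega_B)$, and let $h\in H^1(\PP^m,\Omega^1)$ be the hyperplane class. Since
$s\le m$ we can form
$$\alpha\boxtimes h^{m-s}\in H^{m-s}(Q,\omega_B\boxtimes\Omega^{m-s}_{\PP^m})
=H^{m-s}(Q,\omega_Q\otimes\wedge^sT_{\PP^m}).$$
The differential of $\nu$ sends $T_{\PP^m}$ to $\nu^*T_{\cZ/\Delta}$. Moreover $\omega_Q$ is the
lowest cohomology sheaf of the dualizing complex of $Q$, so the Grothendieck trace gives a morphism
$\nu_*\omega_Q\ra\omega_\cZ[s]$. Applying both, we get a class
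$$\gamma\in H^m(\cZ,\omega_\cZ\otimes\wedge^sT_{\cZ/\Delta})\simeq H^m(\cZ,\Omega^{m+z}_{\cZ/\Delta}).$$
We claim that $dt\wedge\nu^*\gamma=\pm\alpha$. Since $\omega_B$ is torsion free, it is enough to
check this over $\Delta^*$. There our construction is, up to sign, the Gysin map of the smooth
subvariety $\cP$. Write $\alpha=dt\wedge\beta$, where $\beta$ is the restriction to $\cF$ of a
K\"ahler form $\tilde\beta$ on $\cW$. By the projection formula,
$\gamma=\pm f^*\tilde\beta\cup c_1(L)^{m-s}\cup[\cP]$. The restriction of $[\cP]$ to $\cP$ is the top
Chern class of the normal bundle, which is $(-h)^s$. So $\nu^*\gamma=\pm\beta\boxtimes h^m$.
\end{proof}

\begin{lemma}\label{three}
\begin{enumerate}
\item If $B$ is a local complete intersection at $b$, then $B\ra\Delta$ is smooth at $b$, and $\nu$
is an immersion at the general point of $Q_b$.
\item The fiber $B_0$ is generically reduced. If $b$ is a general point of one of its components,
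then $\nu(Q_b)\ne\nu(Q_{b'})$ for all $b'\ne b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a local complete intersection, the image of $\Omega^z_{B/\Delta}\ra\omega_B$ is $J\omega_B$,
where $J$ is the Jacobian ideal of $B$ over $\Delta$. So $J$ is trivial at $b$, which means
smoothness. The value at $b$ of the surjection of Proposition \ref{gysin} is then induced by the
restriction to $Q_b$ of $\nu^*\Omega^{m+z}_{\cZ/\Delta}\ra\Omega^{m+z}_{Q/\Delta}$. This restriction
is thus nonzero, which proves (1).

Being normal, $B$ is smooth at the general points of $B_0$, so $B_0$ is smooth there by (1).
Suppose that the last assertion fails. The point $b'$ has the same image in $\cW$ as $b$, so it is
also general in a component of $B_0$. We then get an isomorphism $\sigma$ between analytic
neighbourhoods of $b$ and $b'$ in $B_0$ such that $\nu(Q_c)=\nu(Q_{\sigma(c)})$ for all $c$. By the
uniqueness of normalization, $\sigma$ lifts to an isomorphism of $\PP^m$-bundles commuting with
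$\nu$. Hence a section of $\omega_B$ of the form $dt\wedge\nu^*\gamma$ that vanishes at $b$ also
vanishes at $b'$. Since $B$ is affine, this contradicts Proposition \ref{gysin}.
\end{proof}

\subsection{Lines}
Let $M$ be the scheme of morphisms $\PP^1\ra\cZ$ of degree one with respect to $L$. Let $M'$ be the
similar scheme for $Q$. It is the product of $B$ with a smooth variety of dimension $2m+1$.

\begin{prop}\label{lines}
Composition with $\nu$ is an isomorphism $M'\simeq M$, and $B$ is smooth over $\Delta$.
\end{prop}

\begin{proof}
The morphism $M'\ra M$ has finite fibers. It satisfies the valuative criterion of properness, because
$\nu$ is finite and the projective line over a discrete valuation ring is normal. So it is finite.
Over $\Delta^*$ it is an isomorphism.

At every point $M$ has dimension at least $\kappa+n+1$, and it is a local complete intersection when
equality holds \cite[II.1.7]{kollar}. On the other hand, curves of degree one cannot break. So by
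bend and break, evaluation at two points $M_0\ra Z_0\times_{\cW}Z_0$ has fibers of dimension at most
one outside the diagonal. Proposition \ref{defect} then gives $\dim M_0\le n+\kappa$. Consequently
every component of $M$ dominates $\Delta$, and has the dimension of $M'$, which is
$z+2m+2=\kappa+n+1$. Thus $M$ is a reduced local complete intersection, and $M'\ra M$ is birational.

The divisor of $t$ on $M$ is therefore the push-forward of its divisor on $M'$. By Lemma
\ref{three}(2), $M'_0$ is generically reduced and $M'_0\ra M_0$ is generically injective. So $M_0$
is generically reduced. Hence $M$ is regular in codimension one, so it is normal, and $M'\simeq M$.
It follows that $B$ is a local complete intersection, and Lemma \ref{three}(1) applies everywhere.
\end{proof}

\subsection{End of the proof of Theorem \ref{standard}}
Let $\cN$ be the cokernel of $T_Q\ra\nu^*T_\cZ$. Take any point $q\in Q_b$ and a general line
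$\ell\subset Q_b$ through it. By Lemma \ref{three}(1) the sequence
$$0\lra T_{Q|\ell}\lra\nu^*T_{\cZ|\ell}\lra\cN_{|\ell}\lra 0$$
is exact. Its first map is an isomorphism on global sections, since these are the tangent spaces to
$M'$ and $M$. As $H^1(T_{Q|\ell})=0$, we get $H^0(\cN_{|\ell})=0$. In particular $\cN_{|\ell}$ has no
torsion, so $\nu$ is an immersion at $q$. Thus $\cN$ is a vector bundle of rank $s$, and the same
argument now applies to every line. Since $\cN_{|\ell}$ has degree $-s$ and no sections, $\cN(1)$ is
trivial on all the lines of $Q_b$. Hence $\cN_{|Q_b}\simeq\cO(-1)^{\oplus s}$.

Let us check that $\nu$ is injective. Since it is an immersion, the complement $\Gamma$ of the
diagonal in $Q\times_\cZ Q$ is closed. If it is not empty, it has dimension at least
$n+1-2s\ge z+1$. But it lies over $F_0$, which has dimension $z$. So there is a smooth complete curve
$C$ with a non constant map $(g,g')$ to $\Gamma\cap(Q_b\times Q_{b'})$, for some $b,b'$. Along the
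graph of $\nu g=\nu g'$ in $C\times\cZ$, consider the branch of $C\times Q$ defined by $g$ and the
branch of $C\times Q_{b'}$ defined by $g'$. If the first does not contain the second, the leading
terms of its equations give a nonzero morphism
$$g^*\cN^\vee\lra S^k(g'^*\Omega_{Q_{b'}}),\qquad k\ge 1.$$
This is impossible, since the source is ample and so is the dual of the target. So the first branch
contains the second one. A general line of $Q_{b'}$ then has a lift to $\Gamma$: indeed
$\Gamma\ra Q$ is finite and unramified, its image contains $Q_{b'}$, and $\PP^1$ is simply connected.
This contradicts the injectivity of $M'\ra M$.

So $\nu$ is a closed embedding. The fibers of $f$ being connected, the non trivial ones are exactly
the $Q_b$. Their conormal bundle in $\cZ$ is $\cO^{\oplus (z+1)}\oplus\cO(1)^{\oplus s}$, whose
symmetric powers have no $H^1$ after twisting by $\cO(j)$, $j\ge -1$. Let $I$ be the ideal of $Q_b$.
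By the theorem on formal functions,
\begin{equation}\label{lifting}
H^0(\cZ,L^j)\lra H^0(L^j\otimes\cO_\cZ/I^2)\quad\text{is surjective for } j\ge -1.
\end{equation}
For $j=0$ this shows that the bijection $B\ra\cF$ is an isomorphism. \qed

\medskip\noindent {\it Remark.} The hypothesis on the fibers cannot be dropped. Blow up the plane
$x_1=x_2=x_3=0$ in the quadrics
$$x_1y_1+x_2y_2+x_3(x_3+ty_3)=0$$
of $\PP^5$. This gives a smooth family of Fano fourfolds. For $t=0$ the quadric has a node, over which
the fiber is a plane. In particular Theorem B fails for $k=1$.

\section{Toric Fano manifolds}

In this section we prove Theorem A. Let $X$ be a unimodular toric Fano manifold, with Cox ring
$\CC[x_1,\ldots,x_N]$, and let $D_i\in\Pic(X)$ be the degree of $x_i$. By Gale duality, every basis of
$\Pic(X)_\QQ$ chosen among the $D_i$ is a basis of $\Pic(X)$. The character group of the stabilizer
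of a point of $\CC^N$ is the quotient of $\Pic(X)$ by the $D_i$ such that $x_i\ne 0$. Therefore:

\smallskip
$(*)$ {\it the stabilizers of $T$ on $\CC^N$ are connected, and those of dimension one act on the
$x_i$ with weights in $\{0,1,-1\}$.}

\smallskip
Consider a degeneration of $X$, and let $\Sigma\subset Y_0$ be the locus where $\cY\ra\Delta$ is not
smooth. It is closed, $T$-stable, and has no semistable point. We will show that it is empty.

\subsection{Choosing a wall}
For $y\in\cY$, let $C(y)\subset\Pic(X)_\RR$ be the cone generated by the degrees of the homogeneous
functions that do not vanish at $y$. There are finitely many such cones, and $y$ is semistable exactly
when $-K\in C(y)$. The faces of $C(y)$ are the cones of the points of $\overline{Ty}$. For $y'$ close
to $y$ we have $C(y')\supset C(y)$, and the stabilizers satisfy $T_{y'}\subset T_y$.

If $y\notin\Sigma$, the fixed locus of $T_y$ is smooth over $\Delta$ at $y$. It thus contains points
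close to $y$ lying over $\Delta^*$, and $T_y$ is the stabilizer of a point of $\CC^N$. So $(*)$
applies to all the stabilizers outside $\Sigma$.

If a one-parameter subgroup $\lambda$ fixes $y$, we denote by $A(y,\lambda)$ the set of points
$y'\ne y$ such that $\lambda(u)y'$ tends to $y$ when $u$ tends to $0$.

\begin{prop}\label{wall}
Suppose that $\Sigma\ne\emptyset$. Then there exist $y\in\Sigma$ and a one-parameter subgroup
$\lambda\subset T_y$ such that:
\begin{enumerate}
\item $\kappa:=\lambda(-K)$ is positive;
\item $A(y,\lambda)$ is disjoint from $\Sigma$, and $\lambda$ acts freely on it;
\item either all the weights $\lambda(D_i)$ belong to $\{0,1,-1\}$, or $y$ is not a limit of
$\lambda$-fixed points lying over $\Delta^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cC$ be the union of the cones $C(y)$ for $y\in\Sigma$. It does not contain $-K$. We first find a
rational subspace $\Lambda$ not containing $K$, and a point $\chi\in\cC\cap\Lambda$, general in
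$\Lambda$, such that
$$\cC\subset\Lambda+\RR_{\ge 0}K\quad\text{in a neighbourhood of }\chi .$$
Among our cones, consider those of maximal dimension. If the span of one of them does not contain
$K$, we take this span for $\Lambda$, and a general point of the cone for $\chi$. Otherwise, let
$\Lambda'$ be the span of one of them, and $\cC'$ the union of our cones with span $\Lambda'$. The
segment from $-K$ to a general point of $\cC'$ enters $\cC'$ at a general point $\chi$ of a facet,
whose span $\Lambda$ does not contain $K$. The span of any of our cones through $\chi$ contains
$\Lambda$, so it is $\Lambda$ or $\Lambda+\RR K=\Lambda'$. Near $\chi$, all these cones lie on the
side of $\Lambda$ opposite to $-K$, as required.

Choose $y\in\Sigma$ such that $\chi$ belongs to the relative interior of $C(y)$. Then $C(y)$ spans
$\Lambda$, so the identity component $S$ of $T_y$ is the subtorus orthogonal to $\Lambda$. By
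convexity,
\begin{equation}\label{side}
y'\in\Sigma,\quad C(y')\supset C(y)\quad\Longrightarrow\quad C(y')\subset\Lambda+\RR_{\ge0}K .
\end{equation}
Let $\lambda\subset S$ be such that $\lambda(-K)>0$. If $y'\in A(y,\lambda)$, then $C(y')$ contains
$C(y)$ and a class on which $\lambda$ is positive. So $y'\notin\Sigma$ by (\ref{side}).

If $S$ has dimension one we take $\lambda=S$, suitably oriented. The stabilizer of a point of
$A(y,\lambda)$ is a connected subgroup of $T_y$ different from $S$, so it is trivial. If $y$ is a limit
of fixed points lying over $\Delta^*$, these points have stabilizer $S$, and (3) follows from $(*)$.

Suppose now that $\dim S\ge 2$. Among the irreducible $S$-stable closed subvarieties of $\cY$ through
$y$ on which $S$ acts with finite kernel, choose a minimal one. Let $V$ be its normalization, and $v$
a point over $y$, necessarily fixed by $S$. Let $E\subset V$ be an $S$-stable prime divisor through
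$v$, and $\lambda_E$ the identity component of its generic stabilizer. This group is non trivial by
minimality. It acts with finite kernel on the normal line to $E$, so it has dimension one.

We claim that $\lambda_E(K)\ne 0$ for some $E$. Indeed, there is a rational eigenfunction on $V$ whose
weight is a nonzero multiple of $K_{|S}$. Its order along $E$ is zero when $\lambda_E(K)=0$. If this
happened for every $E$, this function of nonzero weight would be invertible at the fixed point $v$,
which is absurd.

We let $\lambda=\lambda_E$ for such an $E$, oriented so that (1) holds. Let $y'\in\cY$ be the image of
a general point of $E$. The cone $C(y')$ contains $C(y)$ and spans the hyperplane $\lambda^\perp$.
This hyperplane is not contained in $\Lambda+\RR K$, since it is bigger than $\Lambda$ and does not
contain $K$. So $y'\notin\Sigma$ by (\ref{side}), and by $(*)$ the weights of $\lambda$ belong to
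$\{0,1,-1\}$. Then $\lambda$ acts freely on $\CC^N$ outside its fixed locus. The same is true on
$\cY-\Sigma$, which completes the proof of (2).
\end{proof}

\subsection{Crossing the wall}

\begin{prop}\label{smooth}
The morphism $\cY\ra\Delta$ is smooth.
\end{prop}

\begin{proof}
Suppose it is not, and take $y$ and $\lambda$ as in Proposition \ref{wall}. Decompose
$\cR=\oplus_j\cR_j$ according to the weights of $\lambda$, and let $\cY^-$ be the common zero locus
of the functions of positive weight. As usual in variation of GIT \cite{thaddeus}, we consider the
projective morphism
$$f:\cZ=(\cY-\cY^-)/\lambda=\Proj\bigoplus_{j\ge0}\cR_j\lra\cW=\Spec\cR_0 .$$
Its fiber over the image $w$ of $y$ is $A(y,\lambda)/\lambda$. We replace $\cW$ by a small affine
neighbourhood of $w$, and $\cY,\cR,\cZ$ accordingly. Then $\cY-\cY^-$ is a $\CC^*$-torsor over $\cZ$,
which is smooth over $\Delta$. Let $L$ be the associated ample line bundle. The form
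$dx_1\wedge\cdots\wedge dx_N$ has weight $\kappa$, so $K_\cZ\simeq L^{-\kappa}$ over $\Delta^*$. This
remains true on $\cZ$, since $Z_0$ is an irreducible principal divisor. Note also that
$\cY^-\cap Y_0$ has codimension at least two in $\cY$, since $Y_0$ is irreducible and $f$ is surjective.

Suppose first that $y$ is not a limit of fixed points lying over $\Delta^*$. After shrinking $\cW$
there are no such points. So over $\Delta^*$ the locus $\cY^-$ is empty and $f$ is an isomorphism. By
Proposition \ref{defect}, $f$ is an isomorphism everywhere, and we may suppose that $L$ is trivial.
This gives an invertible function of weight one on $\cY-\cY^-$, hence on $\cY$ by normality. But $y$
is a fixed point, a contradiction.

We may therefore suppose that $m+1$ of the variables $x_i$ have weight $1$, that $s$ have weight $-1$,
and that the remaining $z$ have weight $0$. Then $\kappa=m+1-s$, so $s\le m$. The key observation is
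that {\it the fibers of $f$ have dimension at most $m$}. Indeed, for $t\ne0$ the variables of weight
one are $m+1$ sections of $L$ with no common zero on $Z_t$, so $c_1(L)^{m+1}=0$ in $H^*(Z_t,\QQ)$. A
fiber of $f_0$ is compact and $\cZ\ra\Delta$ is a submersion, so the inclusion of this fiber in $\cZ$
is homotopic to a map into some $Z_t$, $t\ne0$. Thus $c_1(L)^{m+1}$ vanishes on the fiber, on which $L$
is ample.

If $m=0$, then $s=0$ and $f$ is finite and birational, hence an isomorphism. For $j\ge0$, a section of
$L^j$ is a function on $\cY-\cY^-$ which is also regular over $\Delta^*$, so it is regular on $\cY$.
Hence $\cY$ is a line bundle over $\cZ$, and $y\notin\Sigma$.

If $m\ge1$, then $\cY^-$ has codimension at least two, so that $\cR_j=H^0(\cZ,L^j)$ for every $j$.
Over $\Delta^*$ the morphism $f$ is standard of type $(m,s)$. By Theorem \ref{standard} it is standard.
The fiber over $w$ is thus a $\PP^m$, with conormal bundle $\cO^{\oplus z}\oplus\cO(1)^{\oplus s}$ in
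$Z_0$. By (\ref{lifting}) there are $m+1$ functions of weight $1$ restricting to its homogeneous
coordinates, and $z$ functions of weight $0$ and $s$ of weight $-1$ that vanish on it and generate its
conormal bundle in $Z_0$. Together with $t$, we get $N+1$ functions vanishing at $y$. They are \'etale
coordinates along $A(y,\lambda)$, hence on $\cY-\cY^-$ after shrinking $\cW$. The dual vector fields
extend to $\cY$ by normality. By Zariski's lemma \cite[Theorem 2]{lipman}, the completed local ring of
$\cY$ at $y$ is the ring of power series in these $N+1$ functions. Once again $y\notin\Sigma$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
The ring $\cR/t\cR$ is positively graded and regular, so it is a polynomial ring on homogeneous
generators. It has the same $\Pic(X)$-graded Hilbert series as $\CC[x_1,\ldots,x_N]$, so these
generators have degrees $D_1,\ldots,D_N$. Taking the quotient of the semistable locus by $T$ we get
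$X_0\simeq X$. Since $H^1(X,T_X)=0$ by \cite{bb}, Lemma \ref{reduction} applies.
\end{proof}

\noindent {\it Remark.} The strict positivity of $\kappa$ is essential. For $m\ge2$, consider the
rings
$$\CC[x_0,\ldots,x_m,y_0,\ldots,y_m,u,v]/(x_0y_0+\cdots+x_my_m-tu),$$
where the $x_i$, the $y_i$ and $u,v$ have degrees $(1,0)$, $(0,1)$ and $(1,1)$. They are the Cox rings
of a smooth family of $\PP^{m+1}$-bundles over $\PP^m$, with $-K$ nef and big. The general fiber is
toric and unimodular, while the special fiber is not toric.

\medskip\noindent {\it Question.} Is every toric Fano manifold globally rigid? Without unimodularity
one meets walls with larger weights. The quotient $\cZ$ may then have orbifold points, and its lines
may be obstructed, so that the proof of Proposition \ref{lines} breaks down.

\section{The Segre cousin}

We turn to Theorem B. Let $V$ have dimension $d\ge4$, and let $\cU$ be the tautological bundle on
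$G=G(2,V)$. A linear form $\ell_i$ with kernel $V_i$ is a section of $\cU^\vee$, vanishing on
$G_i=G(2,V_i)$. Suppose that $\ell_1,\ldots,\ell_k$ are in linear general position, that is, any $d$ or
fewer of them are independent. By \cite{masamura}, the successive blow-up $Y$ of the $G_i$ is the fiber
product over $G$ of the individual blow-ups, and it is Fano for $k\le 2d-1$. For $(d,k)=(4,5)$ it is
the fourfold $X_4$ of \cite{manivel}.

Let $H=c_1(\cU^\vee)$ and $\sigma=c_2(\cU^\vee)$, and let $E_1,\ldots,E_k$ be the classes of the
exceptional divisors. The curves contracted in $G$ span a simplicial face of the Mori cone, with
generators $e_j$ such that $E_i\cdot e_j=-\delta_{ij}$. Since $\cU^\vee(-E_i)$ has a nowhere vanishing
section, we have
\begin{equation}\label{relation}
HE_i-E_i^2=\sigma\qquad\text{for every } i.
\end{equation}

Consider a smooth family of Fano manifolds over a disc, with one fiber equal to $Y$, and let $X$ be any
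other fiber. It has the same cohomology ring and the same Mori cone as $Y$. For
$I\subset\{1,\ldots,k\}$, let $X\ra X_I$ be the contraction of the face spanned by the $e_j$,
$j\notin I$. It is birational, and $\Pic(X_I)$ is generated by $H$ and the $E_i$, $i\in I$. As in
\cite{ww}, we use a relation in cohomology to prevent the fibers from jumping.

\begin{prop}\label{blowdown}
Suppose that $k\ge 2$. Then all the $X_I$ are smooth. For $j\in I$, the morphism
$X_I\ra X_{I-\{j\}}$ is the blow-up of a smooth subvariety of codimension two, with exceptional divisor
of class $E_j$.
\end{prop}

\begin{proof}
We argue by descending induction on $I$. Suppose that $X_I$ is smooth, with anticanonical class
$dH-\sum_{i\in I}E_i$. Then $X_I\ra X_{I-\{j\}}$ is an elementary Mori contraction, for which $-E_j$ is
relatively ample. If it contracts no surface, it is the blow-up of a smooth codimension two subvariety of
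a smooth variety \cite[Theorem 1.2]{wis91}. The class $E$ of its exceptional divisor satisfies
$E\cdot A^{2d-5}=0$ for every divisor $A$ on $X_{I-\{j\}}$. So does $E_j$, as one sees on $Y$. By the
Hodge index theorem these two primitive classes are proportional, hence equal. So we only need to show
that no surface $S$ is contracted to a point. For such a surface $H_{|S}=0$ and $E_j^2\cdot S>0$.

If $I$ contains another index $i$, then $E_i$ is trivial on $S$, which contradicts (\ref{relation}).

If $I=\{j\}$, choose $i\ne j$. We already know that $X_{\{i,j\}}\ra X_{\{j\}}$ is a smooth blow-up,
say with center $C$. On the preimage of $S$, the classes $a=-E_j$ and $b=-E_i$ are nef, and $a^2=b^2$
by (\ref{relation}). If $S\not\subset C$, the restriction of $E_i$ to the strict transform of $S$ is
effective and anti-nef, so it is zero. This contradicts $b^2=a^2>0$. If $S\subset C$, its preimage is a
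$\PP^1$-bundle on which $a^3=0$ and $a^2b>0$. Then $ab^2=0$ and $b^3>0$, contradicting the Hodge
inequality $(ab^2)^2\ge(a^2b)(b^3)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Kawamata--Viehweg vanishing, the varieties $X_\emptyset$ form a flat family over the disc. They are
smooth and one of them is $G$, so they are all isomorphic to $G$ by \cite{hm98}.

By (\ref{relation}), the center of $X_{\{i\}}\ra G$ has class $\sigma$. It parametrizes a family of
lines in $\PP(V)$ of dimension $2d-6$. None of them passes through a general point, since the product
of $\sigma$ with the corresponding Schubert class is zero. These lines therefore sweep out a variety of
dimension $e\le d-2$. But the lines on a variety of dimension $e$ depend on at most $2e-2$ parameters,
with equality only for a linear space. So our center is $G(2,V_i)$, where $V_i$ is the kernel of some
linear form $\ell_i$.

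On $X_I$, for $i\in I$, the section $\ell_i$ is then the product of an equation of $E_i$ with a nowhere
vanishing section of $\cU^\vee(-E_i)$. This means that on $X_{I-\{i\}}$ it vanishes transversally,
exactly along the center of the blow-up. Hence $X$ is obtained by blowing up successively the zero loci
of the $\ell_i$. It remains to see that these forms are in linear general position. Otherwise there is
a minimal relation, say $\ell_j=\ell_1+\cdots+\ell_{j-1}$, with $2\le j\le d$.

If $j<d$, some $U\in G$ is contained in $V_1\cap\cdots\cap V_j$. The fiber over $U$ of
$X_{\{1,\ldots,j-1\}}$ is $\PP(U^\vee)^{j-1}$. Near a point of its small diagonal, write
$\ell_i=\epsilon_ia_i$ for $i<j$, where $\epsilon_i$ is an equation of $E_i$. At this point the $a_i$ are
proportional, so the differential $\sum a_i\,d\epsilon_i$ of $\ell_j$ has rank at most one. This
contradicts transversality.

If $j=d$, the hyperplanes $\PP(V_1),\ldots,\PP(V_d)$ have a common point. A general pencil of lines
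through this point is a line in $G$ that meets $G_1,\ldots,G_d$, and is contained in none of the $G_i$.
Its strict transform has anticanonical degree at most $d-d=0$, which is impossible since $X$ is Fano.

Finally, any two systems of $k\le d+1$ hyperplanes in linear general position are projectively
equivalent.
\end{proof}

\section{Points on the line}

For $k\ge5$ odd, the symmetric quotient $X=(\PP^1)^k/\!\!/PGL_2$ is a locally rigid Fano manifold of
dimension $k-3$ and Picard number $k$. Like $X_4$ it is a moduli space for a subspace quiver, and for
$k=7$ it is the Fano model of the blow-up of $\PP^4$ at six points (see \cite{br}). Its Picard group is
the lattice of vectors in $\ZZ^k$ with even sum. Its Cox ring is the Pl\"ucker algebra $A$ of $G(2,k)$,
where $p_{ab}$ has degree $\epsilon_a+\epsilon_b$.

\begin{prop}
The Fano manifold $(\PP^1)^k/\!\!/PGL_2$ is globally rigid.
\end{prop}

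\begin{proof}
Consider a degeneration. Multiply each $p_{ab}$ by the power of $t$ for which it belongs to $\cR$ but
not to $t\cR$, and let $q_{ab}$ be its restriction to $X_0$. The effective cone of $X_0$ is generated by
the $\epsilon_a+\epsilon_b$, so none of these classes is a sum of two nonzero effective classes. Hence
the $q_{ab}$ define distinct prime divisors. In particular, no two of the three terms of a Pl\"ucker
relation
$$p_{ab}p_{cd}-p_{ac}p_{bd}+p_{ad}p_{bc}=0$$
have proportional leading coefficients along $X_0$. The three terms must then have the same order along
$X_0$. So the $q_{ab}$ satisfy the Pl\"ucker relations, and define a graded morphism $\phi$ from $A$ to
the Cox ring of $X_0$.

Let $A_j$ be the subalgebra generated by the $p_{ab}$ with $a,b\le j$. We show by induction that $\phi$
is injective on $A_j$. For $j=2$ this is clear. After inverting $p_{12}$, the algebra $A_{j+1}$ is a
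polynomial ring over $A_j$ in $p_{1,j+1}$ and $p_{2,j+1}$. A nonzero homogeneous element of the kernel
thus gives a binary form in these two variables, with homogeneous coefficients in $A_j$, which is killed
by $\phi$. Dividing by a power of $p_{1,j+1}$, we may suppose that the coefficient $c$ of the highest
power of $p_{2,j+1}$ is nonzero. Then $q_{1,j+1}$ divides $\phi(c)\ne0$. But the degree of the quotient
has a negative $(j+1)$-th coordinate, so it is not effective.

Hence $\phi$ is injective. Since $h^0(-lK)$ is constant in the family for every $l\ge 0$, it induces an
isomorphism of anticanonical rings, and $X_0\simeq X$. We conclude by Lemma \ref{reduction}.
\end{proof}

\end{document}
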